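\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle_R}

\begin{document}

\title[Planar quintic waves with rough noise or data]{Global Solutions for the Planar Quintic Wave Equation with Rough Noise or Rough Random Data}
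\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and uniqueness for the stochastic wave equation $\partial_t^2u-\Delta u+u^5=\sigma(u)\dot W$ in $\R^2$, where $\sigma$ is bounded and Lipschitz and the noise has spatial covariance $|x|^{-\alpha}$, for every $0<\alpha<2$. This is the whole range in which the linear equation has function-valued solutions. We also prove that the defocusing wave equation of power $p$ on $\T^2$ has global solutions almost surely for fractional Gaussian data of regularity $s>\max(0,\frac{p-5}{p-1})$. The energy method of Oh and Pocovnicu requires $s>\frac{p-3}{p-1}$, the scaling exponent. No invariant measure is used. We approximate the solution by one of finitely many deterministic trajectories, and let the high frequencies of the noise evolve under the equation linearized at that trajectory.
\end{abstract}

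\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stochastic wave equations in the plane}
Let $p\geqslant3$ and $f(u)=|u|^{p-1}u$. We study real-valued solutions of
\begin{equation}\tag{SNLW$_p$}\label{snlw}
\partial_t^2u-\Delta u+f(u)=\sigma(u)\dot W,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),\qquad x\in\R^2 .
\end{equation}
The Gaussian noise $W$ is white in time and homogeneous in space. It is determined by a symmetric spectral measure $\mu$ through
\[\EE\,W(\varphi)^2=\int_0^\infty\!\!\int_{\R^2}|\hat\varphi(t,\zeta)|^2\,\mu(\mathrm d\zeta)\dd t ,\]
and its spatial covariance $\Gamma$ is the Fourier transform of $\mu$. We say that the noise has \emph{regularity} $s>0$ if
\begin{equation}\label{noise}
\mu(B(\zeta,1))\leqslant C\langle\zeta\rangle^{-2s}\quad\text{for all }\zeta\in\R^2 .
\end{equation}
The Riesz kernel $\Gamma(x)=|x|^{-\alpha}$, $0<\alpha<2$, has regularity $s=1-\alpha/2$. Space-time white noise corresponds to $s=0$, and then even the linear solution is not a function. Let
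\[G(t,x)=\tfrac1{2\pi}(t^2-|x|^2)^{-1/2}\mathbf 1_{|x|<t}.\]

\begin{definition}\label{defsol}
A \emph{global solution} of \eqref{snlw} is a continuous adapted random field on $\R_+\times\R^2$ such that, for every $(t,x)$, almost surely
\[u(t,x)=u_{\rm lin}(t,x)+\int_0^t\!\!\int_{\R^2}G(t-t',x-x')\big[\sigma(u(t',x'))\,W(\mathrm dt',\mathrm dx')-f(u(t',x'))\dd x'\dd t'\big],\]
where $u_{\rm lin}$ is the free wave with data $(u_0,u_1)$.
\end{definition}

We also consider the equation without noise,
\begin{equation}\tag{NLW$_p$}\label{nlw}
\partial_t^2u-\Delta u+f(u)=0,\qquad x\in\T^2=(\R/2\pi\mathbb Z)^2,
\end{equation}
with random initial data
\begin{equation}\label{data}
u_0=v_0+\sum_{n\in\mathbb Z^2}\frac{a_nX_n}{\langle n\rangle}e_n,\qquad u_1=v_1+\sum_{n\in\mathbb Z^2}b_nX_n'e_n,\qquad |a_n|+|b_n|\leqslant C\langle n\rangle^{-s}.
\end{equation}
Here $(e_n)$ is the real orthonormal Fourier basis and $(v_0,v_1)\in H^1\times L^2$ is deterministic. The real random variables $X_n,X_n'$ are independent, and there is $c$ such that each of them satisfies $\EE e^{tX}\leqslant e^{ct^2}$ for all $t\in\R$. Gaussian variables with $a_n=b_n=\langle n\rangle^{-s}$ give the fractional Gaussian fields. For $s<1$ these lie almost surely in $H^{s'}\times H^{s'-1}$ for every $s'<s$, and not for $s'=s$.

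In both problems local solutions are easy to construct for every $s>0$. Their energy is in general infinite, and the question is whether they blow up. Recall that the scaling-critical Sobolev exponent in dimension two is $s_c=\frac{p-3}{p-1}$.

\subsection{Previous works on rough noise and random data}
For Lipschitz coefficients, random field solutions in the plane were constructed by Dalang and Frangos \cite{DF}, Millet and Sanz-Sol\'e \cite{MS99} and Dalang \cite{Dal}. Coefficients that grow linearly up to logarithms are treated in \cite{MS21}. For polynomial drifts, It\^o's formula for the energy gives global solutions when the covariance is locally of trace class, see Chow \cite{Chow}, Ondrej\'at \cite{Ond}, and Marinelli and Quer-Sardanyons \cite{MQS}. With a singular covariance, Millet and Morien \cite{MM} obtained global solutions for drifts of at most cubic growth.

The study of random data below the deterministic thresholds was started by Bourgain \cite{Bou96} and, for waves, by Burq and Tzvetkov \cite{BT08}. The energy estimate of \cite{BT14} handles the cubic equation on $\T^3$ at every nonnegative regularity. For higher powers, Oh and Pocovnicu \cite{OP} added an integration by parts in time and reached $s>\frac12$ for the quintic equation on $\R^3$. Sun and Xia \cite{SX} obtained $s>\frac{p-3}{p-1}$ on $\T^3$ for $3<p<5$. In dimension two the same computation gives the same threshold, which is now $s_c$. For $p=5$ this means $s>\frac12$, or $\alpha<1$ for a Riesz kernel.

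At $s=0$, after renormalization, invariance of the Gibbs measure gives global solutions at equilibrium for every odd power, see Oh and Thomann \cite{OT} and Gubinelli, Koch, Oh and Tolomeo \cite{GKOT}. The latter paper also treats the undamped cubic equation with additive white noise. It leaves the quintic one open, and notes that even a smoother noise would call for the argument of \cite{OP}. When $s>0$ no invariant measure is available. To our knowledge, global existence for the quintic equation was unknown throughout the range $0<s<\frac12$, both for \eqref{snlw} and for \eqref{nlw}.

\subsection{Main results and notations}

\subsubsection{Statement of the main results}
Our first theorem settles this question for the stochastic equation.

\begin{theorem}\label{th1}
Let $3\leqslant p\leqslant5$, let $\sigma$ be bounded and Lipschitz, and assume \eqref{noise} for some $s>0$. For every $(u_0,u_1)\in C^1(\R^2)\times C^0(\R^2)$, equation \eqref{snlw} has a unique global solution.
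\end{theorem}

\begin{corollary}\label{cor}
The conclusion of Theorem~\ref{th1} holds whenever $\Gamma$ is a radial locally integrable function with $\int_{|x|<1}|\Gamma(x)||x|^{-\delta}\dd x<\infty$ for some $\delta>0$. In particular it holds for $\Gamma(x)=|x|^{-\alpha}$ and every $0<\alpha<2$.
\end{corollary}

The second theorem concerns random data and applies to every power.

\begin{theorem}\label{th2}
Let $p\geqslant3$ and $s>\max\big(0,\frac{p-5}{p-1}\big)$. Let $Z$ be the free wave with data \eqref{data}. Almost surely, \eqref{nlw} has a unique solution $u=Z+y$ with these data and with $(y,\partial_ty)\in C(\R,H^1(\T^2)\times L^2(\T^2))$.
\end{theorem}

\begin{remark}
For $p\leqslant5$ this covers every fractional Gaussian field that is a function. For every $p>3$ it includes data of supercritical regularity.
\end{remark}

\begin{remark}
We do not treat the endpoint $s=0$, unbounded $\sigma$, or the range $0<s\leqslant\frac{p-5}{p-1}$ when $p>5$. The pointwise decay in \eqref{data} is used in the proof, so Theorem~\ref{th2} does not cover the randomization of an arbitrary element of $H^s\times H^{s-1}$.
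\end{remark}

\subsubsection{General notation}
We write $\Box=\partial_t^2-\Delta$, $\vec w=(w,\partial_tw)$, $\cH=H^1\times L^2$, and $\|\cdot\|_q$ for the norm of $L^q_x$. We set $p'=\frac p{p-1}$ and
\[\beta=\max\Big(0,\frac{p-5}4\Big),\qquad \cE(w)=\frac12\|\vec w\|_\cH^2+\frac1{p+1}\|w\|_{p+1}^{p+1}.\]
Given $T>0$, the Hilbert space of inputs is $\fH=\cH\times L^2((0,T)\times\T^2)$. Its norm and scalar product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For $h=(h_0,h_1,h_2)\in\fH$ and $V\in L^\infty_tL^3_x$, we denote by $S_Vh$ the finite energy solution of
\[\Box z+Vz=h_2,\qquad \vec z(0)=(h_0,h_1),\]
and we put $S=S_0$. In Sections~\ref{secprob} and~\ref{secapriori} and in the appendix, $\T^2$ is a square torus of any fixed size. Constants in $\lesssim$ never depend on the large parameter $E$ introduced below.

\subsection{Outline of the paper, heuristic arguments}
The proofs do not rely on this subsection.

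\subsubsection{Energy estimates}
Write $u=Z+y$, where $Z$ is the rough linear solution. The worst term in the derivative of $\cE(y)$ is $\int f'(y)Z\,\partial_ty$. The Cauchy--Schwarz inequality bounds it by $\cE(y)$ only if $p\leqslant3$. The method of \cite{OP} moves the time derivative onto $Z$, which costs regularity.

Suppose instead that we subtract a solution $z$ of $\Box z+f'(y)z=0$. This term then disappears, and the next one satisfies
\[\int|\partial_ty||y|^{p-2}z^2\lesssim\cE(y)^{1+\beta}\|z\|_\infty^2\]
by the Gagliardo--Nirenberg inequality. The same expression controls the energy of $z$, once the time derivative is moved onto the potential. For $p\leqslant5$ the bound is linear in $\cE(y)$. The difficulty is to bound $z$, since the potential is large and depends on the noise.

\subsubsection{The encoding argument}
Fix an energy level $E$ and split the noise at a frequency $N$. The low frequencies carry energy $N^{2-2s}$. The high frequencies have variance at most $\theta=N^{-2s}$ in each direction of $\fH$.

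We track $u$ by a model solution $\phi$, which receives a small correction whenever a local average of $u-\phi$ becomes too large. Up to small powers of $E$, only $m=E^{1+\beta}$ corrections are needed. So $\phi$ belongs to a deterministic family with about $e^m$ members. For each member, the linearized flow amplifies only about $m$ directions. After a shift of the noise of energy about $\theta m$, the linearized wave is bounded, except with probability much smaller than $e^{-m}$. A union bound finishes the argument if $N^{2-2s}\ll E$ and $\theta m\ll E$. These two conditions are compatible exactly when $s>\frac\beta{1+\beta}=\max(0,\frac{p-5}{p-1})$.

Several ingredients come from earlier work. Frequency splitting goes back to Bourgain \cite{Bou98}, see \cite{CO} and \cite{For} for random data. Linear evolutions adapted to the solution are due to Bringmann \cite{Bri} and Deng, Nahmod and Yue \cite{DNY}, who obtain independence from a frequency truncation and not from a union bound. We compare $u$ with $\phi$ through a relative energy, as in \cite{Str}, and we control it by local averages, as in the theory of determining volume elements \cite{JT}. Unstable directions are counted by a determinant, as for attractors \cite{CFT,IKZ}, in a discrete form familiar from linear regression \cite{APS}. Our two greedy procedures are versions of matching pursuit \cite{MZ}.

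\subsubsection{Organization of the paper}
Section~\ref{secprob} states an a priori bound for a general class of random inputs and studies the linear equation with a deterministic potential. Section~\ref{secapriori} proves the a priori bound. Sections~\ref{secth1} and~\ref{secth2} deduce the two theorems. Standard inequalities are recalled in Appendix~\ref{app}.

\section{Probabilistic estimates}\label{secprob}

\subsection{The probabilistic setting}
Fix $p\geqslant3$ and $T>0$. Given $Z\in L^{2p}((0,T)\times\T^2)$ and $T'\leqslant T$, a \emph{solution driven by} $Z$ on $[0,T']$ is a function $u=Z+y$ such that
\begin{equation}\label{driven}
\vec y\in C([0,T'],\cH),\qquad \Box y+f(Z+y)=0,\qquad \vec y(0)=0 .
\end{equation}

\begin{definition}\label{adm}
A random element $Z$ of $L^{2p}((0,T)\times\T^2)$ is \emph{admissible} if there are $\kappa\in(0,1]$ and $A\geqslant2p$ with the following property. For every large $E$ one can write $Z=Sg+S\xi+Y$, where $g,\xi$ are random elements of $\fH$, in such a way that:
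\begin{enumerate}[label=(\textit{\roman*})]
\item $\EE\exp\langle\xi,h\rangle\leqslant\exp\big(\frac12E^{-\beta-\kappa}\|h\|^2\big)$ for every $h\in\fH$;
\item with probability tending to $1$ as $E\to\infty$,
\begin{equation}\label{good}
\|g\|^2+\|g_0+\xi_0\|_{p+1}^{p+1}\leqslant E^{1-\kappa},\qquad\|\xi\|\leqslant E^A,\qquad\|Y\|_{L^{2p}_{t,x}}\leqslant E^{-p/4}.
\end{equation}
\end{enumerate}
\end{definition}

No independence between $g$, $\xi$ and $Y$ is required. Both theorems will follow from the next statement.

\begin{proposition}[A priori bound]\label{apriori}
Let $Z$ be admissible. There are events $\Omega_E$, with $\PP(\Omega_E)\to1$ as $E\to\infty$, on which every solution driven by $Z$ on any interval $[0,T']\subset[0,T]$ satisfies
\[\|f(u)\|_{L^1((0,T'),L^2)}\leqslant E^p.\]
\end{proposition}

Until the end of Section~\ref{secapriori}, $E$ is large in terms of $p,T,\kappa,A$ and the torus. We set
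\begin{gather*}
L=\log E,\qquad\theta=E^{-\beta-\kappa},\qquad\eps^2=E^{-\beta-\kappa/2},\qquad\gamma=\eps L^{-2},\\
\rho=E^{1-\kappa/4},\qquad m=\lfloor E\eps^{-2}\rfloor,\qquad M=\lceil E^{2pA}\rceil .
\end{gather*}
Thus $\eps\leqslant E^{-\kappa/4}$, $m\leqslant E^p$ and $\log M\lesssim L$. Moreover each of the three ratios
\begin{equation}\label{ratios}
\frac\theta{\eps^2},\qquad\frac m{\rho/\theta},\qquad\frac{\rho/\eps^2}m
\end{equation}
is $O(E^{-\kappa/4})$, so it absorbs any power of $L$.

Put $t_k=kT/M$ and divide $\T^2$ into $M^2$ equal squares. Let $\av w$ be the average of $w$ on such a square $R$. For a function $w$ of $(t,x)$, define its sample by
\[\bar w(t,x)=\av{w(t_k)}\quad\text{for }(t,x)\in[t_k,t_{k+1})\times R .\]

\begin{lemma}[Sampling]\label{sample}
We have $\av w^2\lesssim L\|w\|_{H^1}^2$. If $t_k\leqslant t<t_{k+1}$ and $\vec w\in C([t_k,t],\cH)$, then
\[\|w(t)-\bar w(t)\|_{2p}\lesssim E^{-2A}\sup_{[t_k,t]}\|\vec w\|_\cH .\]
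\end{lemma}

\begin{proof}
The first bound follows from $|\av w|\leqslant|R|^{-1/q}\|w\|_q$ and \eqref{sob} with $q=L$. The Sobolev--Poincar\'e inequality gives $\|w-\av w\|_{L^{2p}(R)}\lesssim M^{-1/p}\|\nabla w\|_{L^2(R)}$, which we sum over the squares at time $t_k$. Finally, for $a=w(t)-w(t_k)$ we use $\|a\|_{2p}\lesssim\|a\|_2^{1/p}\|a\|_{H^1}^{1-1/p}$ and $\|a\|_2\lesssim M^{-1}\sup\|\partial_tw\|_2$. Since $M^{-1/p}\leqslant E^{-2A}$, the second bound follows.
\end{proof}

\subsection{Linear waves with a deterministic potential}
We consider potentials $V\geqslant0$ whose restriction to each $[t_k,t_{k+1})$ extends to an element of $C^0_tL^3_x\cap C^1_tL^{p'}_x$ on the closed interval. We put $V(0^-)=0$ and $[V]_k=V(t_k)-V(t_k^-)$, and we define a measure on $[0,T)\times\T^2$ by
\[|\mathrm dV|=|\partial_tV|\dd t\dd x+\sum_{k<M}|[V]_k|\,\delta_{t_k}\dd x .\]
Let $\cV$ be the class of such potentials for which
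\begin{equation}\label{classV}
\int|\mathrm dV|\leqslant m,\qquad\int_0^T\|\partial_tV\|_{p'}\dd t+\sum_{k<M}\|[V]_k\|_{p'}\leqslant E^{2p}.
\end{equation}
By H\"older's inequality, for $V\in\cV$ and any time interval $I$,
\begin{equation}\label{holder}
\int_Ia^2|\mathrm dV|\leqslant E^{2p}\sup_I\|a\|_{2p}^2 .
\end{equation}
Set $Q_V(z)=\|\vec z\|_\cH^2+\int Vz^2\dd x$. If $\Box z+Vz=F$, then between grid times
\begin{equation}\label{Qprime}
\frac{\mathrm d}{\mathrm dt}Q_V(z)=2\int\partial_tz\,(z+F)\dd x+\int\partial_tV\,z^2\dd x .
\end{equation}
For $0\leqslant k<M$, let $\ell_{k,R}\in\fH$ be the vector such that $\langle\ell_{k,R},h\rangle=\av{(S_Vh)(t_k)}$ for all $h$.

\begin{lemma}[Number of unstable directions]\label{unstable}
Let $V\in\cV$.
\begin{enumerate}[label=(\textit{\roman*})]
\item For $h\in\fH$, $z=S_Vh$ and $0\leqslant k\leqslant M$,
\begin{equation}\label{linE}
\sup_{[0,t_k]}\|\vec z\|_\cH^2\lesssim\|h\|^2+\int_{[0,t_k)}\bar z^2|\mathrm dV| .
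\end{equation}
\item There is an orthogonal projection $\Pi$ of $\fH$, of rank $\lesssim Lm$, such that $\|(1-\Pi)\ell_{k,R}\|^2\lesssim L$ for all $k$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\textit i) The function $\vec z$ is continuous in $\cH$, and $Q_V(z)$ jumps by $\int[V]_jz(t_j)^2\dd x$ at time $t_j$. So \eqref{Qprime} and Gr\"onwall's lemma give \eqref{linE} with $z^2$ in place of $\bar z^2$. By \eqref{holder} and Lemma~\ref{sample},
\[\int_{[0,t_k)}(z-\bar z)^2|\mathrm dV|\lesssim E^{2p-4A}\sup_{[0,t_k]}\|\vec z\|_\cH^2,\]
and this is absorbed by the left-hand side.

(\textit{ii}) Let $\Lambda_k$ be the self-adjoint operator on $\fH$ whose quadratic form is the right-hand side of \eqref{linE}. Then
\[\Lambda_0=1,\qquad\Lambda_{k+1}=\Lambda_k+\sum_R\nu_{k,R}\,\ell_{k,R}\otimes\ell_{k,R},\qquad\nu_{k,R}=|\mathrm dV|([t_k,t_{k+1})\times R).\]
These operators are finite rank perturbations of the identity. By (\textit i) and Lemma~\ref{sample},
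\begin{equation}\label{lev}
\langle\ell_{k,R},h\rangle^2\lesssim L\langle\Lambda_kh,h\rangle\quad\text{for all }h,
\end{equation}
which means that $\langle\Lambda_k^{-1}\ell_{k,R},\ell_{k,R}\rangle\lesssim L$. Since $\log\det(1+B)\leqslant\operatorname{tr}B$ for $B\geqslant0$,
\[\log\det\Lambda_{k+1}-\log\det\Lambda_k\leqslant\sum_R\nu_{k,R}\langle\Lambda_k^{-1}\ell_{k,R},\ell_{k,R}\rangle\lesssim L\sum_R\nu_{k,R}.\]
Summing in $k$ gives $\log\det\Lambda_M\lesssim Lm$. As $\Lambda_M\geqslant1$, it has $\lesssim Lm$ eigenvalues larger than $2$. Let $\Pi$ be the corresponding spectral projection. If $\Pi h=0$, then $\langle\Lambda_kh,h\rangle\leqslant\langle\Lambda_Mh,h\rangle\leqslant2\|h\|^2$, and \eqref{lev} gives the claim.
\end{proof}

\begin{proposition}[Bounded waves after a shift]\label{shift}
Let $V\in\cV$ be deterministic and let $\xi$ satisfy Definition~\ref{adm}(\textit i). Outside an event of probability at most $2e^{-\rho/(8\theta)}$, there is $h\in\fH$ with $\|h\|^2\leqslant5\rho$ such that $z=S_V(\xi-h)$ satisfies $|\bar z|\leqslant\eps/2$ on $[0,T)\times\T^2$.
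\end{proposition}

\begin{proof}
\textbf{\textit{Step 1.}} Let $\Pi$ be given by Lemma~\ref{unstable}, let $D$ be its rank, and let $X$ be an independent standard Gaussian vector in its range. Then
\[\EE\exp\frac{\|\Pi\xi\|^2}{4\theta}=\EE\exp\frac{\langle\xi,X\rangle}{\sqrt{2\theta}}\leqslant\EE\exp\frac{\|X\|^2}4=2^{D/2}.\]
Since $D\lesssim Lm$, \eqref{ratios} shows that $\|\Pi\xi\|^2\leqslant\rho$ outside an event of probability at most $e^{-\rho/(8\theta)}$.

\textbf{\textit{Step 2.}} Put $\eta_{k,R}=(1-\Pi)\ell_{k,R}$ and $J=\lfloor4\rho/(\gamma\eps)\rfloor+1$. Let $\Sigma$ be the set of sums of at most $J$ vectors $\pm\gamma\eta_{k,R}$, repetitions being allowed. For a fixed $h'\in\fH$, Markov's inequality applied to $\exp(\langle\xi,h'\rangle/2\theta)$ gives
\[\PP\big(\langle\xi,h'\rangle>\tfrac14\|h'\|^2+\rho\big)\leqslant e^{-\rho/(2\theta)}.\]
The cardinality of $\Sigma$ is at most $(2M^3+1)^J\leqslant\exp(CL^3\rho/\eps^2)\leqslant e^{\rho/(4\theta)}$. Hence, outside an event of probability at most $e^{-\rho/(4\theta)}$,
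\begin{equation}\label{Psi}
\Psi(h'):=2\langle\xi,h'\rangle-\|h'\|^2\leqslant2\rho-\tfrac12\|h'\|^2\quad\text{for all }h'\in\Sigma .
\end{equation}

\textbf{\textit{Step 3.}} Start from $h'=0$. As long as $\pm\langle\xi-h',\eta_{k,R}\rangle>\eps/2$ for some sign and some $(k,R)$, replace $h'$ by $h'\pm\gamma\eta_{k,R}$. Each step increases $\Psi(h')$ by at least $\gamma\eps-CL\gamma^2\geqslant\gamma\eps/2$. By \eqref{Psi}, the procedure stops after fewer than $J$ steps, and the final vector satisfies $\|h'\|^2\leqslant4\rho$.

Set $h=\Pi\xi+h'$. Since $\Pi h'=0$, we have $\|h\|^2\leqslant5\rho$ and $\xi-h=(1-\Pi)(\xi-h')$. Therefore
\[|\langle\ell_{k,R},\xi-h\rangle|=|\langle\eta_{k,R},\xi-h'\rangle|\leqslant\eps/2\]
for all $k$ and $R$.
\end{proof}

\section{Proof of the a priori bound}\label{secapriori}

\subsection{The model solutions}
A \emph{letter} is a triple $(k,R,\pm)$ with $0\leqslant k<M$. A \emph{word} is a sequence of at most $m$ letters. To each word we associate a deterministic function $\phi$ on $[0,T)\times\T^2$, starting from $\vec\phi(0^-)=0$.

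Given $\vec\phi(t_k^-)\in\cH$, let $\psi_{k,R}\in H^1$ be the solution of
\begin{equation}\label{green}
\big(1-\Delta+f'(\phi(t_k^-))\big)\psi_{k,R}=|R|^{-1}\mathbf 1_R .
\end{equation}
At time $t_k$ we add $\pm\gamma\psi_{k,R}$ to $\phi$ for each letter $(k,R,\pm)$ of the word, and we leave $\partial_t\phi$ unchanged. On $[t_k,t_{k+1})$ we let $\phi$ solve $\Box\phi+f(\phi)=0$.

Write $\psi=\psi_{k,R}$ and $V^-=f'(\phi(t_k^-))\geqslant0$. For every $a\in H^1$, equation \eqref{green} reads
\begin{equation}\label{riesz}
\langle a,\psi\rangle_{H^1}+\int V^-a\psi\dd x=\av a .
\end{equation}
Take $a$ equal to the negative part of $\psi$, then to $1$, then to $\psi$, and use Lemma~\ref{sample}. This gives
\begin{equation}\label{psi}
\psi\geqslant0,\qquad\int(1+V^-)\psi\dd x=1,\qquad\|\psi\|_{H^1}^2+\int V^-\psi^2\dd x\lesssim L .
\end{equation}

To a word and an integer $0\leqslant n<M$ we associate the potential
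\begin{equation}\label{pot}
V=f'(\phi)\ \text{ on }[0,t_n),\qquad V=f'(\phi(t_n^-))\ \text{ on }[t_n,T).
\end{equation}
It depends only on the letters with $k<n$. There are at most $M(2M^3+1)^m\leqslant e^{CLm}$ such potentials.

Let $\Omega_E$ be the event on which \eqref{good} holds and none of the exceptional events of Proposition~\ref{shift} occurs, for all the potentials \eqref{pot} that belong to $\cV$. By \eqref{ratios}, $e^{CLm}e^{-\rho/(8\theta)}\to0$, so $\PP(\Omega_E)\to1$. We now fix an outcome in $\Omega_E$. The rest of the section is deterministic.

\subsection{Encoding a solution}
Let $u$ be a solution driven by $Z$ on $[0,T']$. We shall prove that
\begin{equation}\label{boot}
\|f(u)\|_{L^1((0,T'),L^2)}\leqslant E^p\quad\Longrightarrow\quad\|f(u)\|_{L^1((0,T'),L^2)}\lesssim E^{p/2},
\end{equation}
with a constant independent of $T'$. Proposition~\ref{apriori} then follows by continuity in $T'$.

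Assume the left-hand side of \eqref{boot} and put $U=u-Y$. Then $\vec U\in C([0,T'],\cH)$ and
\[\Box U+f(u)=g_2+\xi_2,\qquad\vec U(0)=(g_0+\xi_0,g_1+\xi_1),\qquad\sup_{[0,T']}\|\vec U\|_\cH\lesssim E^A .\]

We write a word, and build its model $\phi$, forward in time. Set $w=U-\phi$. At each grid time $t_k<T'$ we repeat the following operation. If the current $w$ satisfies $\pm\av w>\eps$ for some square and some sign, and if fewer than $m$ letters have been written in total, we append $(k,R,\pm)$ to the word and add $\pm\gamma\psi_{k,R}$ to $\phi$. When this is no longer possible, we move on to the next grid time.

Consider the following assertion.
\begin{itemize}
\item[$(H_n)$] Fewer than $m$ letters were written at times $t_0,\dots,t_{n-1}$, and $\cE(\phi)\leqslant E$ on $[0,t_n)$.
\end{itemize}
The assertion $(H_0)$ is trivial. Note that $(H_n)$ implies $|\av{w(t_k)}|\leqslant\eps$ for all $k<n$ and all $R$.

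\begin{lemma}\label{induction}
If $t_n<T'$ and $(H_n)$ holds, then $(H_{n+1})$ holds.
\end{lemma}

\begin{proof}
Call a function $a$ on $\T^2$ \emph{small} if $a=a'+a''$ with $\|a'\|_\infty\lesssim\eps$ and $\|a''\|_{2p}\lesssim E^{-A}$. All constants below are independent of $n$. By $(H_n)$ and Lemma~\ref{sample}, $w(t)$ is small for $t<t_n$, and so is $w(t_k^-)$ for $1\leqslant k\leqslant n$. Let $V$ be the potential \eqref{pot} defined by $n$ and the word written before time $t_n$.

\medskip
\textbf{\textit{Step 1. The potential belongs to $\cV$.}}
Between grid times, \eqref{gn} gives
\[\|\partial_tV\|_1\lesssim\|\partial_t\phi\|_2\,\big\||\phi|^{p-2}\big\|_2\lesssim E^{1+\beta}.\]
Also $\|[V]_0\|_1\lesssim E$. Let $1\leqslant k<n$ and suppose that $m_k\geqslant1$ letters were written at time $t_k$. The jump
\[c=\phi(t_k)-\phi(t_k^-)=w(t_k^-)-w(t_k)\]
is small. Where $|c|>1$ we have $|c|\leqslant2|c''|$, so $|c|^{p-1}\lesssim|c|+|c''|^{p-1}$ everywhere. Hence
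\[|[V]_k|\lesssim\big(|\phi(t_k^-)|^{p-2}+|c|^{p-2}\big)|c|\lesssim(1+V(t_k^-))|c|+|c''|^{p-1}.\]
By \eqref{psi}, $\|[V]_k\|_1\lesssim\gamma m_k+E^{-A}$. Summing over $k$,
\begin{equation}\label{mass}
\int|\mathrm dV|\lesssim E^{1+\beta}+\gamma m\lesssim\rho/\eps^2 .
\end{equation}
By \eqref{ratios}, the total mass is at most $m$.

Next, $\|\partial_tV\|_{p'}\lesssim\|\partial_t\phi\|_2\|\phi\|_{2p}^{p-2}\lesssim E^{p/2}$ and $\|V\|_{p'}\lesssim E^{p/2}$. There are at most $m\leqslant E^p$ nonzero jumps. So the second condition in \eqref{classV} holds too, and $V\in\cV$.

\medskip
\textbf{\textit{Step 2. The equations.}}
By the definition of $\Omega_E$, there is $h$ with $\|h\|^2\leqslant5\rho$ such that $z=S_V(\xi-h)$ satisfies $|\bar z|\leqslant\eps/2$. By \eqref{linE}, $\sup\|\vec z\|_\cH\lesssim E^A$. So $z(t)$ is small for every $t<T$, by Lemma~\ref{sample}. Put
\[r=w-z,\qquad v=U-z=\phi+r .\]
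Then $r(t)$ is small for $t<t_n$, and \eqref{mass} and \eqref{holder} give
\begin{equation}\label{rV}
\int_{[0,t_n)}r^2|\mathrm dV|\lesssim\rho .
\end{equation}

Let $\cN(a)=f(\phi+a)-f(\phi)-f'(\phi)a$. On $[0,t_n)$, between grid times, the equations for $U$, $\phi$ and $z$ give
\begin{equation}\label{eqs}
\Box r+Vr=F,\qquad\Box v+f(v)=F+\cN(r),
\end{equation}
where
\[F=g_2+h_2-\cN(w)-\big(f(u)-f(U)\big).\]
We have $|\cN(a)|\lesssim(|\phi|^{p-2}+|a|^{p-2})a^2$. If $a$ is small, \eqref{gn} therefore yields
\[\|\cN(a)\|_2\lesssim\eps^2\big\||\phi|^{p-2}\big\|_2+E^{-2A}\|\phi\|_{2p}^{p-2}+\|a\|_{2p}^p\lesssim\eps^2E^{1/2+\beta}+1\lesssim\rho^{1/2}.\]
Since $U=\phi+w$, \eqref{gn} also gives $\|U\|_{2p}^{p-1}\lesssim E^{p/4}$. Thus
\[\|f(u)-f(U)\|_2\lesssim E^{p/4}\|Y\|_{2p}+\|Y\|_{2p}^p,\]
and the time integral of this is $O(1)$ by \eqref{good}. Altogether,
\begin{equation}\label{force}
\|F\|_{L^1((0,t_n),L^2)}+\|\cN(r)\|_{L^1((0,t_n),L^2)}\lesssim\rho^{1/2}.
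\end{equation}

\medskip
\textbf{\textit{Step 3. The number of letters.}}
We follow $Q=Q_V(r)$ from time $0^-$ until the last letter of time $t_n$ has been written. At each grid time $t_k$ we first apply the letters one by one, keeping the potential $V(t_k^-)$, and then replace that potential by $V(t_k)$. The function $z$ is not affected by these operations.

At time $0^-$ the potential vanishes and $\vec r=(g_0+h_0,g_1+h_1)$, so $Q\lesssim\rho$. Afterwards $Q$ changes in three ways.
\begin{itemize}
\item When a letter $(k,R,\pm)$ is written, we have $\pm\av w>\eps$ and $|\av{z(t_k)}|\leqslant\eps/2$. Hence $\pm\av r\geqslant\eps/2$. The letter replaces $r$ by $r\mp\gamma\psi_{k,R}$. By \eqref{riesz} and \eqref{psi}, this changes $Q$ by at most
\[\mp2\gamma\av r+CL\gamma^2\leqslant-\gamma\eps/2 .\]
\item Replacing the potential changes $Q$ by $\int[V]_kr(t_k)^2\dd x$. This vanishes for $k=n$.
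\item Between grid times, $Q'\leqslant Q+2Q^{1/2}\|F\|_2+\int|\partial_tV|r^2\dd x$ by \eqref{Qprime}.
\end{itemize}
Let $j$ be the number of letters written up to and including time $t_n$, and let $Q_*<\infty$ be the supremum of the values taken by $Q$. Adding the increments of $e^{-t}Q$ and using \eqref{rV} and \eqref{force}, we get
\[Q_*+j\gamma\eps\lesssim\rho+\rho^{1/2}Q_*^{1/2}.\]
Hence $Q_*\lesssim\rho$ and $j\lesssim L^2\rho/\eps^2$. By \eqref{ratios}, $j<m$.

In particular, the encoding at time $t_n$ stopped because all averages of $w(t_n)$ were at most $\eps$ in absolute value. So $\|\vec r(t_n)\|_\cH^2\lesssim\rho$, and $r(t_n)$ is small by Lemma~\ref{sample}.

\medskip
\textbf{\textit{Step 4. The energy of the model.}}
The function $\vec v=\vec U-\vec z$ is continuous in $\cH$ on $[0,t_n]$. At time $0$ it equals $(g_0+h_0,g_1+h_1)$. Moreover $v(0)=g_0+\xi_0-z(0)$, where $z(0)$ is small. So \eqref{good} gives $\cE(v(0))\lesssim\rho$. By \eqref{eqs}, \eqref{force} and \eqref{energy}, $\cE(v(t_n))\lesssim\rho$.

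Since $\vec\phi(t_n)=\vec v(t_n)-\vec r(t_n)$, Step 3 gives $\cE(\phi(t_n))\lesssim\rho$. Applying \eqref{energy} to $\phi$, we obtain $\cE(\phi)\leqslant C\rho\leqslant E$ on $[t_n,t_{n+1})$. This proves $(H_{n+1})$.
\end{proof}

\subsection{End of the proof}
By Lemma~\ref{induction}, $(H_{n+1})$ holds for the largest $n$ such that $t_n<T'$. So for every $t<T'$ we have $\cE(\phi(t))\leqslant E$, and $\|w(t)\|_{2p}\lesssim1$ by Lemma~\ref{sample}. Since $u=\phi+w+Y$,
\[\int_0^{T'}\|f(u)\|_2\dd t=\int_0^{T'}\|u\|_{2p}^p\dd t\lesssim E^{p/2}+\|Y\|_{L^{2p}_{t,x}}^p\lesssim E^{p/2}.\]
This proves \eqref{boot}, and hence Proposition~\ref{apriori}. \qed

\section{Proof of Theorem~\ref{th1}}\label{secth1}

Here $3\leqslant p\leqslant5$, so $\beta=0$. We may assume $s<1$. We regard $W$ as a cylindrical Wiener process, see \cite{DQS}. For a symmetric set $D$ of frequencies, let $W^D$ be the part of $W$ with spectral measure $\mathbf 1_D\mu$. For predictable $\varphi$, the martingale $\int\varphi\dd W^D$ has quadratic variation $\int\!\int_D|\hat\varphi|^2\dd\mu\dd t$.

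\subsection{Local solutions}
Set $b=\frac4{2+s}\in(1,2)$.

\begin{lemma}\label{spec}
If $\varphi$ is supported in a ball of given radius and $N\geqslant0$, then
\[\int_{|\zeta|\geqslant N}|\hat\varphi|^2\dd\mu\lesssim\min\big(\langle N\rangle^{-2s}\|\varphi\|_2^2,\ \langle N\rangle^{-s}\|\varphi\|_b^2\big),\qquad\int_{|\zeta|\leqslant N}|\hat\varphi|^2\dd\mu\lesssim\langle N\rangle^2\|\varphi\|_1^2 .\]
\end{lemma}

\begin{proof}
The last bound follows from $\mu(B(0,N))\lesssim\langle N\rangle^2$. For the first, write $\varphi=\chi\varphi$ with $\chi\in C_c^\infty$. Then $|\hat\varphi|^2\lesssim|\hat\chi|*|\hat\varphi|^2$, and \eqref{noise} gives
\[\int_{|\zeta|\geqslant N}|\hat\varphi|^2\dd\mu\lesssim\int|\hat\varphi(\zeta)|^2(N+\langle\zeta\rangle)^{-2s}\dd\zeta .\]
We conclude by Plancherel's theorem and the embedding $L^b\subset H^{-s/2}$.
\end{proof}

By Lemma~\ref{spec} and the Burkholder and Minkowski inequalities, for $q\geqslant2$, $t\leqslant T$ and predictable $\Phi$,
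\begin{multline}\label{bdg}
\Big\|\int_0^t\!\!\int G(t-t',x-x')\Phi(t',x')W(\mathrm dt',\mathrm dx')\Big\|_{L^q(\Omega)}^2\\
\lesssim\int_0^t\|G(t-t')\|_b^2\sup_{|x'-x|\leqslant t-t'}\|\Phi(t',x')\|_{L^q(\Omega)}^2\dd t' .
\end{multline}
The same bound holds for increments of the kernel. Since $b<2$, the kernel is bounded in $L^b$ on $[0,T]$, and H\"older continuous in $L^b$ under translations in time and space. The standard theory \cite{MS99,Dal} therefore applies:
\begin{itemize}
\item by Kolmogorov's criterion, the stochastic convolution of a bounded $\Phi$ is continuous;
\item by Picard iteration, the equation with a Lipschitz drift has a continuous solution;
\item by \eqref{bdg}, stopping and Gr\"onwall's lemma, two continuous solutions whose data and coefficients agree on a backward light cone coincide on that cone.
\end{itemize}
The last point gives uniqueness in Theorem~\ref{th1}.

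Fix $T,R_0>0$ and $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $B(0,R_0+T)$. Replace the data by $(\chi u_0,\chi u_1)$ and $\sigma(u)$ by $\chi\sigma(u)$. It suffices to solve this localized equation on $[0,T]$. Indeed, by uniqueness on cones, the solutions obtained as $T,R_0\to\infty$ glue to a global solution.

Truncate $f$ at height $j$ and stop the solution when its supremum reaches $j$, or at time $T$. Letting $j\to\infty$ gives a solution $u$ on an interval $[0,\tau)$, $\tau\leqslant T$. It is supported in the $T$-neighbourhood of $\operatorname{supp}\chi$, because $f(0)=0$. We must show that $u$ is almost surely bounded on $[0,\tau)$, for then one of the truncated solutions solves the localized equation on all of $[0,T]$.

The field $\Phi=\chi\sigma(u)\mathbf 1_{t<\tau}$ is predictable and bounded by a deterministic constant. Define, on the whole interval $[0,T]$,
\[Z(t)=S(\chi u_0,\chi u_1,0)(t)+\int_0^tG(t-t')*\big(\Phi(t')W(\mathrm dt')\big).\]
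This field is continuous. Both $u$ and $Z$, as well as the terms constructed below, are supported in a fixed ball, and we view them as functions on a torus much larger than that ball. For every $T'<\tau$, $u$ is then a solution driven by $Z$ on $[0,T']$.

\subsection{Admissibility of the stochastic convolution}

\begin{lemma}\label{admSPDE}
The field $Z$ is admissible.
\end{lemma}

\begin{proof}
Let $\omega$ be smooth, with $0\leqslant\omega\leqslant1$, $\omega=0$ on $(-\infty,\frac12]$ and $\omega=1$ on $[1,\infty)$. For $\lambda\geqslant1$ set $G^\lambda(t)=\omega(\lambda t)G(t)$ and $K^\lambda=\Box G^\lambda$. The Fourier transform of $K^\lambda(t)$ is
\[\lambda^2\omega''(\lambda t)\frac{\sin(t|\zeta|)}{|\zeta|}+2\lambda\omega'(\lambda t)\cos(t|\zeta|).\]
So convolution by $K^\lambda(t)$ has norm $\lesssim\lambda\mathbf 1_{[0,1/\lambda]}(t)$ on $L^2$. Choose
\[N_1=E^{1/32},\qquad\lambda_1=E^{7/8},\qquad N_2=E^{3/s},\qquad\lambda_2=N_2^2 .\]
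Let $W^1,W^2,W^3$ be the parts of $W$ with frequencies in $\{|\zeta|\leqslant N_1\}$, $\{N_1<|\zeta|\leqslant N_2\}$ and $\{|\zeta|>N_2\}$. For $i=1,2$, put
\[F_i(t)=\int_0^tK^{\lambda_i}(t-t')*\big(\Phi(t')W^i(\mathrm dt')\big).\]
By It\^o's isometry, $\EE\|F_i(t)\|_2^2\lesssim\lambda_i\,\mu(\{|\zeta|\leqslant N_i\})\lesssim\lambda_iN_i^2$. By the stochastic Fubini theorem,
\[S(0,0,F_i)(t)=\int_0^tG^{\lambda_i}(t-t')*\big(\Phi(t')W^i(\mathrm dt')\big).\]
We define
\[g=(\chi u_0,\chi u_1,F_1),\qquad\xi=(0,0,F_2),\qquad Y=Z-Sg-S\xi .\]
Then $\EE\|g\|^2\lesssim E^{15/16}$ and $\EE\|\xi\|^2\lesssim N_2^4$, while $g_0+\xi_0=\chi u_0$ is a fixed bounded function.

The remainder $Y$ is the sum of the stochastic convolutions of $\Phi\dd W^i$ with $G-G^{\lambda_i}$, for $i=1,2$, and of $\Phi\dd W^3$ with $G$. Since $\|G(t)\|_1=t$, Lemma~\ref{spec} and Burkholder's inequality give
\[\|Y(t,x)\|_{L^{2p}(\Omega)}^2\lesssim N_1^2\lambda_1^{-3}+N_2^2\lambda_2^{-3}+N_2^{-s}\lesssim E^{-41/16}.\]
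Now $\frac{41}{16}>\frac52\geqslant\frac p2$. So Markov's inequality gives Definition~\ref{adm}(\textit{ii}), with $\kappa=s/32$ and $A$ large.

Finally let $h\in\fH$, and identify $h_2$ with its restriction to a fundamental square centred on the ball. Then
\[\langle\xi,h\rangle=\int_0^T\!\!\int\varphi\,\Phi\dd W^2,\qquad\varphi(t')=\int_{t'}^TK^{\lambda_2}(t-t')*h_2(t)\dd t .\]
The function $\varphi$ is deterministic, and $\|\varphi\|_{L^2_{t,x}}\lesssim\|h\|$ by Young's inequality in time. By Lemma~\ref{spec}, the quadratic variation of this integral is at most $CN_1^{-2s}\|h\|^2=CE^{-s/16}\|h\|^2$. For large $E$ this is at most $E^{-\kappa}\|h\|^2$, and the exponential supermartingale gives Definition~\ref{adm}(\textit i).
\end{proof}

\subsection{End of the proof}
By Proposition~\ref{apriori} and Lemma~\ref{admSPDE}, $f(u)\in L^1((0,\tau),L^2)$ almost surely. Hence $y=u-Z$ is bounded in $H^1$ on $[0,\tau)$. Since $Z$ is bounded, $f(u)$ is bounded in $L^3$ on $[0,\tau)$. Therefore
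\[\|y(t)\|_\infty\leqslant\int_0^t\|G(t-t')\|_{3/2}\|f(u(t'))\|_3\dd t'\]
is bounded on $[0,\tau)$, and so is $u$. This proves Theorem~\ref{th1}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume $\delta\leqslant\frac12$. Take a radial $\chi\in C_c^\infty(B(0,1))$ such that $\hat\chi\geqslant0$ everywhere and $\hat\chi\geqslant1$ on $B(0,1)$. The Bessel function $J_0$ satisfies $|J_0(t)|\lesssim\min(1,t^{-\delta})$. Hence
\[\mu(B(\zeta,1))\leqslant(\hat\chi*\mu)(\zeta)\lesssim\Big|\int\Gamma(x)\chi(x)J_0(|x||\zeta|)\dd x\Big|\lesssim\langle\zeta\rangle^{-\delta},\]
which is \eqref{noise} with $s=\delta/2$. For the Riesz kernel take any $\delta<2-\alpha$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{secth2}

We may assume $s<1$ and, by time reversal, consider only $t\geqslant0$. Fix $T>0$. The hypothesis on $s$ reads $\beta(1-s)<s$. So we can choose $\nu$ with
\[\frac\beta{2s}<\nu<\frac1{2-2s},\]
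and then $\kappa\in(0,1]$ smaller than both $2s\nu-\beta$ and $1-(2-2s)\nu$.

Set $N_1=E^\nu$ and $N_2=N_1E^{p/s}$. Let $(g_0,g_1)$ be the sum of $(v_0,v_1)$ and the random modes $|n|\leqslant N_1$ of \eqref{data}. Let $(\xi_0,\xi_1)$ consist of the random modes $N_1<|n|\leqslant N_2$, and take $g_2=\xi_2=0$. Let $Y$ be the free wave generated by the remaining modes. Then $Z=Sg+S\xi+Y$.

The vectors $(\langle n\rangle^{-1}e_n,0)$ and $(0,e_n)$ are orthonormal in $\cH$. By independence,
\[\EE\exp\langle\xi,h\rangle\leqslant\exp\big(CN_1^{-2s}\|h\|^2\big),\]
which gives Definition~\ref{adm}(\textit i) for large $E$. Also $\EE\|g\|^2\lesssim N_1^{2-2s}$ and $\EE\|\xi\|^2\lesssim N_2^2$.

Sums of independent sub-Gaussian variables satisfy $\|\sum c_nX_n\|_{L^q(\Omega)}\lesssim_q\|c\|_{\ell^2}$. Apply this at each point $(t,x)$, and note that $\sum\langle n\rangle^{-2-2s}<\infty$. We find that $Z\in L^{2p}((0,T)\times\T^2)$ almost surely, and that
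\[\EE\|g_0+\xi_0\|_{p+1}^{p+1}\lesssim1,\qquad\big(\EE\|Y\|_{L^{2p}_{t,x}}^{2p}\big)^{1/2p}\lesssim N_2^{-s}\leqslant E^{-p}.\]
Markov's inequality gives Definition~\ref{adm}(\textit{ii}) for a suitable $A$. Thus $Z$ is admissible.

By Proposition~\ref{apriori} and Lemma~\ref{local}, the unique maximal solution driven by $Z$ is almost surely defined on $[0,T]$. Letting $T$ run over the integers proves Theorem~\ref{th2}. \qed

\appendix
\section{Sobolev and energy inequalities}\label{app}

On a two-dimensional torus we have the Trudinger and Gagliardo--Nirenberg inequalities
\begin{equation}\label{sob}
\|w\|_q\leqslant C\sqrt q\,\|w\|_{H^1}\quad(2\leqslant q<\infty),\qquad\|w\|_q^q\lesssim_{q,q_0}\|w\|_{q_0}^{q_0}\|w\|_{H^1}^{q-q_0}\quad(2\leqslant q_0\leqslant q<\infty).
\end{equation}

\begin{lemma}
If $E\geqslant1$ and $\cE(w)\leqslant E$, then
\begin{equation}\label{gn}
\big\||w|^{p-2}\big\|_2\lesssim E^{1/2+\beta},\qquad\|w\|_{2p}^{p-1}\lesssim E^{p/4}.
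\end{equation}
If $\vec w\in C([t_0,t_1],\cH)$ solves $\Box w+f(w)=F$ and $t_1-t_0\leqslant T$, then
\begin{equation}\label{energy}
\sup_{[t_0,t_1]}\cE(w)\lesssim\cE(w(t_0))+\|F\|_{L^1((t_0,t_1),L^2)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sob} with $q_0=p+1$, we have $\|w\|_q^q\lesssim E^{(q-p+1)/2}$ for $q\geqslant p+1$. Taking $q=2p$ gives the second bound in \eqref{gn}. Taking $q=2p-4$ gives the first when $p\geqslant5$. When $p\leqslant5$, H\"older's inequality gives $\||w|^{p-2}\|_2\lesssim E^{(p-2)/(p+1)}\leqslant E^{1/2}$. Finally, \eqref{energy} follows from $\frac{\mathrm d}{\mathrm dt}\cE(w)=\int\partial_tw\,(w+F)\dd x$ and Gr\"onwall's lemma.
\end{proof}

\begin{lemma}\label{local}
Let $Z\in L^{2p}((0,T)\times\T^2)$. Problem \eqref{driven} has a unique maximal solution. Either it is defined on $[0,T]$, or $f(Z+y)$ does not belong to $L^1_tL^2_x$ on its interval of existence.
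\end{lemma}

\begin{proof}
We have $H^1\subset L^{2p}$ and $\|f(a)-f(a')\|_2\lesssim(\|a\|_{2p}+\|a'\|_{2p})^{p-1}\|a-a'\|_{2p}$. So the Duhamel map is a contraction on short time intervals, for any data in $\cH$. If $f(Z+y)\in L^1_tL^2_x$, then $\vec y$ has a limit in $\cH$ at the endpoint, and the solution extends.
\end{proof}

With $Z=0$, this argument and \eqref{energy} show that $\Box\phi+f(\phi)=0$ has a unique global solution for all data in $\cH$. This was used to define the model solutions.

\end{document}
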